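\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[square,semicolon]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{How Many Convex Functions Close the Duality Gap?\\
Sharp Bounds in Partially Nonconvex Optimization}
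\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ubner showed that a separable problem whose convex hulls are independent and identically distributed is likely to have a zero or small duality gap when convex functions outnumber nonconvex ones. His bound on nonzero gaps requires a Lipschitz value function. We remove this hypothesis and show that outnumbering is not needed for small gaps. For every distribution and every $\varepsilon>0$, the probability that the gap exceeds $\varepsilon$ is exponentially small in the number of convex functions, uniformly in the number of nonconvex ones. Neither the exponential order nor the fixed $\varepsilon$ can be improved. For zero gaps, we determine the best possible bound. Finally, we ask whether numbers of functions can be replaced by volumes in that bound. This fails for a fixed right-hand side. For a random right-hand side, we prove a volume bound that holds for arbitrary functions and is generically exact for discrete bids.
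\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} duality gap, Shapley--Folkman lemma, partially nonconvex optimization, Walrasian equilibrium, electricity auctions}

\smallskip
\noindent{\small\textbf{\textit{MSC2020---}} Primary: 90C46; Secondary: 90C11, 60D05, 91B50}

\section{Introduction}

The European day-ahead electricity auction clears convex and nonconvex bids together. In data from 2023, \citet{huebner} found that the duality gap of its welfare maximization problem was often zero and, when positive, usually tiny. To explain this, he studied random separable problems and proved that such gaps become likely as the share of nonconvex functions tends to zero.

That theory leaves three questions. What is the best bound on the probability of a zero gap? What can be said about nonzero gaps without a Lipschitz value function? And can the bounds be stated in terms of bid volumes, which fit the data better than numbers of bids? This article addresses all three.

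We summarize the results in Section~\ref{sec:results}, illustrate them in Section~\ref{sec:example}, and review related work in Section~\ref{sec:literature}. Section~\ref{sec:gap} answers the first two questions, and Section~\ref{sec:equilibrium} treats the third. Section~\ref{sec:auction} returns to the auction, and Section~\ref{sec:conclusion} concludes.

\subsection{Partially Nonconvex Optimization}\label{sec:results}

Let $f_i=(f_i^0,\dots,f_i^m)$ for $i\in\cI$, and consider
\begin{equation}\label{eq:problem}
v^*:=\inf\Big\{\sum_{i\in\cI}f_i^0(x_i)\ \Big|\ \sum_{i\in\cI}f_i^k(x_i)\le0,\ k=1,\dots,m\Big\}.
\end{equation}
Let $v^{**}$ be the value of the Lagrange dual that relaxes the $m$ constraints, and let $G:=v^*-v^{**}$. The index set is split into $\cC$, where $f_i$ is convex, and $\cN$, where it need not be. We write $I$, $C$, and $N$ for the cardinalities of $\cI$, $\cC$, and $\cN$.

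By the \textit{i.i.d.\ model} we mean Assumption~1 of \citet{huebner}. The $f_i$ are random and lower semicontinuous, their domains are nonempty and compact, and their values there lie in $[-\gamma,\gamma]^{m+1}$. Problem~\eqref{eq:problem} is almost surely feasible. The epigraphs are random closed sets whose convex hulls are independent and identically distributed (i.i.d.). H\"ubner's Theorem~1 states that
\begin{equation}\label{eq:old1}
\Pr[G=0]\ \ge\ \binom{C}{m+1}\Big/\binom{I}{m+1}.
\end{equation}
His Theorem~2 assumes in addition that the value function is $L$-Lipschitz on a certain box. It shows that $G$ is stochastically dominated by $2\gamma(L+1)$ times the number of nonconvex indices in a random $(m+1)$-subset of $\cI$. In particular,
\begin{equation}\label{eq:old2}
\E[G]\ \le\ 2\gamma(L+1)(m+1)\,N/I .
\end{equation}
For $\varepsilon<2\gamma$, these results say no more about $\Pr[G\le\varepsilon]$ than~\eqref{eq:old1} does.

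Our main result, Theorem~\ref{thm:main}, needs nothing beyond the i.i.d.\ model. For every distribution of the hulls and every $\varepsilon>0$, there are $A,a>0$ such that
\begin{equation}\label{eq:new}
\boxed{\ \Pr[G>\varepsilon]\ \le\ A\,e^{-aC}\quad\text{for all $C$ and all $N$.}\ }
\end{equation}
The gap therefore vanishes even if almost all functions are nonconvex. It also follows that $\E[G]=o(N/I)$ as $C\to\infty$ with $\log N=o(C)$. Theorem~\ref{thm:main} allows functions of unequal sizes, and it rests on a deterministic bound (Theorem~\ref{thm:twins}). Propositions~\ref{prop:exp} and~\ref{prop:norate} show that the form of~\eqref{eq:new} is optimal.

Zero gaps behave differently. Theorem~\ref{thm:zero} replaces $m+1$ by $m$ in~\eqref{eq:old1} and exhibits one distribution that attains the new bound for all $C$ and all $I>m$.

Finally, Proposition~\ref{prop:novolume} shows that a nonconvex function with a vanishing share of the volume can cause a positive gap with probability tending to one, even if all hulls are i.i.d.\ up to scaling. Theorem~\ref{thm:volume} gives a volume bound for a random right-hand side, with no distributional assumption on the functions.

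\subsection{Example}\label{sec:example}

The following variant of an example of \citet{huebner} shows the difference between zero and small gaps. Suppliers in $\cC$ can produce any quantity in $[0,2]$, and suppliers in $\cN$ can produce $0$ or $2$. Their unit costs are independent and uniform on $[0,1]$, and demand is an odd integer between $0$ and $2I$. In the relaxation, one marginal supplier produces one unit. The gap is zero exactly when this supplier is convex, which has probability $C/I$.

Suppose the marginal supplier is nonconvex and has cost $c$, and take any convex supplier, with cost $c'$. If $c'>c$, the convex supplier is idle and can take over the marginal unit. If $c'<c$, it runs at capacity and can hand one unit to the marginal supplier. In both cases $G\le|c-c'|$. Hence $G\le1/q$ as soon as each of $q$ equal subintervals of $[0,1]$ contains the cost of a convex supplier, and
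\[
\Pr[G>1/q]\le q(1-1/q)^C .
\]
The number of nonconvex suppliers plays no role. Our proof of~\eqref{eq:new} extends this exchange to arbitrary functions and several constraints.

\subsection{Literature Review}\label{sec:literature}

First, worst-case bounds on the gap go back to \citet{starr} and \citet{aubin}, with refinements by \citet{udell}, \citet{bi}, and \citet{kerdreux}. They do not decrease when convex functions are added. The count of $m$ exceptional indices in Lemma~\ref{lem:basic} is known from this literature; see in particular \citet{udell}. \citet{dey} obtain asymptotically vanishing gaps when sufficiently many summands satisfy a local smoothness condition. We require no smoothness.

Second, \citet{dyer} and \citet{borst} bound the integrality gaps of random binary programs with explicit rates, for particular families of distributions. The work closest to ours is \citet{huebner}, from which we take the model and the symmetry argument in Theorem~\ref{thm:zero}. For the special case of welfare maximization, his Proposition~5 already has $m$ in place of $m+1$. What is new in Theorem~\ref{thm:zero} is the general problem and the matching example.

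Third, we use two ideas from convex analysis. Lemma~\ref{lem:reduction} is a probabilistic form of facial reduction \citep{borwein}. The rounding step in Theorem~\ref{thm:twins} uses the observation of \citet{schneider} that a compact set becomes convex when a sufficiently large multiple of its convex hull is added to it.

Fourth, \citet{baldwin} and \citet{tran} study equilibria with indivisible goods through subdivisions of Minkowski sums. For polyhedral data with generic costs, the volume identity behind Theorem~\ref{thm:volume} is a standard property of mixed subdivisions \citep{huber}. We give a direct proof that covers arbitrary compact sets and arbitrary densities.

\section{Duality Gap}\label{sec:gap}

We fix the setting in Sections~\ref{sec:assumptions} and~\ref{sec:prelim}, treat zero and nonzero gaps in Sections~\ref{sec:zero} and~\ref{sec:nonzero}, and give lower bounds in Section~\ref{sec:optimal}.

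\subsection{Assumptions}\label{sec:assumptions}

We write points of $\R^{1+m}$ as $z=(z^0,\hat z)$, and $\hat S:=\{\hat z\mid z\in S\}$. The Euclidean norm is $|\cdot|$, its closed unit ball is $\B$, and the Hausdorff distance is $d_H$. Sums of sets are Minkowski sums.

Let $U_i\subset\R^{1+m}$ be nonempty compact sets with convex hulls $K_i:=\co U_i$, where $U_i=K_i$ for $i\in\cC$. We work with the \textit{standard form}
\begin{align}
v^*&=\min\Big\{\sum_{i\in\cI}z_i^0\ \Big|\ \sum_{i\in\cI}\hat z_i=0,\ z_i\in U_i\Big\},\label{eq:primal}\\
v^{**}&=\min\Big\{\sum_{i\in\cI}z_i^0\ \Big|\ \sum_{i\in\cI}\hat z_i=0,\ z_i\in K_i\Big\},\label{eq:relaxed}
\end{align}
where $\min\emptyset=\infty$. We will repeatedly use that the extreme points of $K_i$ lie in $U_i$.

\begin{assumption}\label{ass}
The $U_i$ are random compact sets on a complete probability space, and the following holds.
\begin{enumerate}[label=(\alph*)]
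\item $K_i=w_iS_i$, where the \textit{sizes} $w_i\in(0,1]$ are deterministic and the \textit{shapes} $S_i$ are i.i.d.\ with a law $\mu$ on the nonempty compact convex subsets of $\Gamma\B$.
\item Problem~\eqref{eq:relaxed} is almost surely feasible.
\end{enumerate}
\end{assumption}

We write $W_\cJ:=\sum_{i\in\cJ}w_i$. Under $d_H$, the shapes form a compact metric space by Blaschke's selection theorem. The events we consider arise from Borel sets by projections and complements of projections, so they are measurable by completeness.

\subsection{Preliminaries}\label{sec:prelim}

We first check that the standard form covers the original problem.

\begin{lemma}\label{lem:standard}
Every instance of the i.i.d.\ model can be written in standard form, with the same $m$, $v^*$, and $v^{**}$, such that Assumption~\ref{ass} holds with $w_i=1$.
\end{lemma}
\begin{proof}
Let $V_i$ be the set of vectors that dominate a value of $f_i$ on its domain. The sets $V_i$ are closed, the sets $\co V_i$ are i.i.d., and $v^{**}$ is the minimum of $\sum_iz_i^0$ subject to $\sum_i\hat z_i\le0$ and $z_i\in\co V_i$ (\citealp[Lemmas~1--3]{huebner}; see also \citealp{lemarechal}). Let $Q=[-\gamma,\gamma]^{m+1}$ and $U_i=V_i\cap Q$.

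A point $z\in(\co V_i)\cap Q$ dominates a convex combination of values of $f_i$. Raising the coordinates of these values toward $\gamma$ keeps them in $U_i$, and we can stop in each coordinate when the combination reaches $z$. Hence $K_i=(\co V_i)\cap Q$, and the $K_i$ are i.i.d.

In the problems over $V_i$ and $\co V_i$, we may lower each $z_i$ to a point of $U_i$ or $K_i$, respectively. We may then raise constraint coordinates toward $\gamma$ until $\sum_i\hat z_i=0$. Neither step increases the objective, so the values agree with~\eqref{eq:primal} and~\eqref{eq:relaxed}.
\end{proof}

The next lemma is the usual dimension count.

\begin{lemma}\label{lem:basic}
If~\eqref{eq:relaxed} is feasible, it has an optimal solution in which $z_i$ is an extreme point of $K_i$ for all but at most $m$ indices.
\end{lemma}
\begin{proof}
Let $z$ be an extreme point of the compact convex set of optimal solutions. Suppose that $z_i\pm e_i\in K_i$ with $e_i\ne0$ for $m+1$ indices. There are $t_i\in[-1,1]$, not all zero, with $\sum_it_i\hat e_i=0$. Both perturbations $(z_i\pm t_ie_i)$ are feasible and have midpoint $z$, so both are optimal. This is a contradiction.
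\end{proof}

The following lemma replaces the Lipschitz hypothesis. It shows that almost sure feasibility already provides a Slater condition, once we pass to the right subspace. For a subspace $\cL\subseteq\R^m$, let
\[
S^\cL:=\{z\in S\mid\hat z\in\cL\},\qquad h_S(u):=\max_{z\in S}u\cdot\hat z .
\]

\begin{lemma}\label{lem:reduction}
Under Assumption~\ref{ass}, we have $0\in\hat S$ for every $S\in\supp\mu$. Moreover, there are a subspace $\cL$ and a constant $\sigma>0$, depending only on $\mu$, such that:
\begin{enumerate}[label=(\alph*)]
\item Almost surely, $S_i^\cL$ is a face of $S_i$, and every feasible solution of~\eqref{eq:relaxed} has $z_i\in w_iS_i^\cL$ for all $i$.
\item $\E\,h_{S_i^\cL}(u)\ge4\sigma$ for every unit vector $u\in\cL$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tuples of shapes for which~\eqref{eq:relaxed} is feasible form a closed set of full measure. This set contains $(S,\dots,S)$ for every $S\in\supp\mu$. Hence $0\in W_\cI\hat S$, and so $0\in\hat S$. In particular, $S_i^\cL\neq\emptyset$ and $h_{S_i^\cL}\ge0$ almost surely for every $\cL$.

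Start with $\cL=\R^m$, which satisfies~(a). Suppose that $\E\,h_{S_i^\cL}(u)=0$ for a unit vector $u\in\cL$. Then, almost surely, $u\cdot\hat z\le0$ on every $S_i^\cL$. The terms $u\cdot\hat z_i$ of a feasible solution are nonpositive and sum to zero, so they all vanish. Thus $\cL\cap u^\perp$ also satisfies~(a), and we replace $\cL$ by it. After at most $m$ steps, the expectation is positive on the whole unit sphere of $\cL$. It is continuous in $u$, which gives~(b).
\end{proof}

Let $d:=\dim\cL\le m$. Replacing each $U_i$ by $U_i^\cL$ changes neither $v^*$ nor $v^{**}$, and $\co U_i^\cL=w_iS_i^\cL$ because this set is a face of $K_i$. We call the result the \textit{reduced problem}. It is in standard form with $d$ constraints, and we denote the law of its shapes by $\mu'$. If $d=0$, then $G=0$ by Lemma~\ref{lem:basic}.

\subsection{Zero Duality Gap}\label{sec:zero}

\begin{theorem}\label{thm:zero}
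Let $I>m$, and let Assumption~\ref{ass} hold with equal sizes. Then
\[
\Pr[G=0]\ \ge\ \binom Cd\Big/\binom Id\ \ge\ \binom Cm\Big/\binom Im .
\]
For every $m$, there is a distribution in the i.i.d.\ model for which $\Pr[G=0]=\binom Cm/\binom Im$ for all $I>m$ and all $\cC$.
\end{theorem}
\begin{proof}
Call a $d$-subset $\cJ\subseteq\cI$ admissible if the relaxation of the reduced problem has an optimal solution that is extreme at every index outside $\cJ$. Admissible sets exist by Lemma~\ref{lem:basic}, and they depend only on the hulls. Draw one of them uniformly. Since the hulls are exchangeable, its law is invariant under permutations of $\cI$ and hence uniform on the $d$-subsets. If $\cJ\subseteq\cC$, the corresponding solution is feasible for~\eqref{eq:primal}, and $G=0$. This proves the bound.

For the example, let $s_i$ be uniform on $(-1,0)$ and $\xi_i$ uniform on $(0,1)$, all independent. Set
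\[
f_i(t)=t\,\xi_i\,(s_i^m,\,1,\,s_i,\dots,s_i^{m-1}),
\]
with domain $[-1,1]$ for $i\in\cC$ and $\{-1,0,1\}$ for $i\in\cN$. The hulls of the epigraphs are i.i.d., and $t=0$ is feasible. The relaxation is a linear program over $[-1,1]^I$. Almost surely, the $s_i$ are distinct, so any $m$ columns of its constraint matrix are independent.

First impose the constraints as equalities. Take an optimal basis $\cJ$, with solution $t^*$ and multipliers $\lambda$. The reduced cost of variable $i$ is $\xi_ir(s_i)$, where $r(s)=s^m+\sum_{k=1}^m\lambda_ks^{k-1}$. It vanishes on $\cJ$, so $r(s)=\prod_{j\in\cJ}(s-s_j)$. As all $s_j$ are negative, all $\lambda_k$ are positive. Every $t\in[-1,1]^I$ that satisfies the inequality constraints therefore has
\[
\sum_i\xi_it_is_i^m\ \ge\ \sum_i\xi_it_ir(s_i)\ \ge\ -\sum_i\xi_i|r(s_i)| .
\]
Equality holds exactly when all constraints are tight and $t_i=-\sign r(s_i)$ for $i\notin\cJ$. Thus $t^*$ is the unique optimal solution of the relaxation.

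Let $\ell_j$, $j\in\cJ$, be the Lagrange polynomials of the nodes $(s_j)_{j\in\cJ}$. The tight constraints give
\[
\xi_jt_j^*=-\sum_{i\notin\cJ}\xi_it_i^*\,\ell_j(s_i),\qquad \ell_j(s_i)\ne0 .
\]
Fix $\cJ$, the signs $t_i^*$ for $i\notin\cJ$, and a value $t_j^*\in\{-1,0,1\}$. Since $I>m$, this is a nontrivial linear equation in $\xi$, which has probability zero. There are finitely many such choices. So, almost surely, $\cJ=\{i\mid t_i^*\notin\{-1,0,1\}\}$, and $G=0$ if and only if $\cJ\subseteq\cC$. By symmetry, $\cJ$ is a uniform $m$-subset.
\end{proof}

\begin{remark}
The bound $\binom Cm/\binom Im$ needs only exchangeability, so common random factors such as weather are allowed. More generally, let $\cI$ consist of classes with $I_l\ge m$ members, of which $C_l$ are convex. Suppose the joint law of the hulls is invariant under permutations within each class. Put $P_l(k)=\binom{C_l}k/\binom{I_l}k$, and draw an admissible $m$-subset for the unreduced problem. Given that it has $k_l$ members in class $l$ for each $l$, it lies in $\cC$ with probability $\prod_lP_l(k_l)$. Since $P_l(k)\ge P_l(m)^{k/m}$, we obtain $\Pr[G=0]\ge\min_lP_l(m)$.
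\end{remark}

\subsection{Nonzero Duality Gap}\label{sec:nonzero}

We start with a deterministic statement. The gap is small if the convex functions can absorb small imbalances and every nonconvex function has enough convex functions of nearly the same shape.

\begin{theorem}\label{thm:twins}
Let $K_i=w_iS_i$ with $w_i>0$ and $S_i\subseteq\Gamma\B$, and let $\bar w=\max_{j\in\cN}w_j$. Suppose that, for some $\sigma>0$ and $0<\eta\le\sigma^2/(2\Gamma)$:
\begin{enumerate}[label=(\roman*)]
\item $\sigma W_\cC\B\subseteq\sum_{i\in\cC}\hat K_i$ and $\sigma W_\cI\B\subseteq\sum_{i\in\cI}\hat K_i$.
\item For every $j\in\cN$, the indices $i\in\cC$ with $d_H(S_i,S_j)\le\eta$ have total size at least $2m(m+1)\bar w$.
\end{enumerate}
Then $G\le14\,m(m+1)\,(\Gamma/\sigma)^2\,\bar w\,\eta$.
\end{theorem}
\begin{proof}
Put
\[
\kappa=\frac\Gamma\sigma,\qquad\delta=2m(m+1)\bar w\eta,\qquad\tau=\frac{\delta}{\sigma W_\cC}.
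\]
By~(i), $\kappa\ge1$. By~(ii), $\tau\le\eta/\sigma\le1/(2\kappa)\le1/2$. We hold back a fraction $\tau$ of every convex set, round the remaining problem, and use the reserve to restore feasibility.

\textit{Step 1: Holding back a reserve.} Let $K_i'=(1-\tau)K_i$ for $i\in\cC$ and $K_j'=K_j$ for $j\in\cN$. Let $M=\sum_iK_i'$, and let $v'$ be the value of~\eqref{eq:relaxed} for the sets $K_i'$. Every point of $\sum_iK_i$ is within distance
\[
\tau\Gamma W_\cC=\kappa\delta\le\sigma W_\cI/2
\]
of $M$. Comparing support functions, we get $(\sigma W_\cI/2)\B\subseteq\hat M$ from~(i). Choose $u\in M$ within distance $\kappa\delta$ of $(v^{**},0)$. Then choose $q\in M$ with $\hat q=-\sigma W_\cI\,\hat u/(2\kappa\delta)$. For $\theta=2\kappa\delta/(\sigma W_\cI+2\kappa\delta)$, we have $(1-\theta)\hat u+\theta\hat q=0$. Since $q^0-u^0\le2\Gamma W_\cI$,
\begin{equation}\label{eq:reserve}
v'\ \le\ u^0+2\theta\Gamma W_\cI\ \le\ v^{**}+\kappa\delta+4\kappa^2\delta .
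\end{equation}

\textit{Step 2: Rounding.} Apply Lemma~\ref{lem:basic} to the sets $K_i'$, and let $z$ be the resulting solution. Let $\cJ$ be the set of $j\in\cN$ for which $z_j$ is not extreme, so $|\cJ|\le m$. For $i\in\cC$ and $j\in\cJ$, choose $a_{ij}\ge0$, positive only if $d_H(S_i,S_j)\le\eta$, such that
\[
\sum_ia_{ij}=(m+1)w_j,\qquad\sum_ja_{ij}\le w_i/2 .
\]
This can be done for one $j$ after another. By~(ii), each $j$ has access to a capacity of at least $m(m+1)\bar w$, and its predecessors have used at most $(m-1)(m+1)\bar w$.

For $i\in\cC$, write $z_i=(1-\tau)w_is_i$ with $s_i\in S_i$. Whenever $a_{ij}>0$, choose $s_{ij}\in S_j$ with $|s_{ij}-s_i|\le\eta$. The point
\[
\frac{z_j+\sum_ia_{ij}s_{ij}}{(m+2)w_j}
\]
lies in $S_j\subset\R^{1+m}$. By the theorems of Minkowski and Carath\'eodory, it is a convex combination of at most $m+2$ extreme points of $S_j$. One of them, say $y_j$, has weight at least $1/(m+2)$. Hence there is $t_j\in S_j$ with
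\begin{equation}\label{eq:pool}
z_j+\sum_ia_{ij}s_{ij}\ =\ w_jy_j+(m+1)w_jt_j\ =\ w_jy_j+\sum_ia_{ij}t_j .
\end{equation}
Whenever $a_{ij}>0$, choose $t_{ij}\in S_i$ with $|t_{ij}-t_j|\le\eta$. Define
\[
z_j'=w_jy_j\quad(j\in\cJ),\qquad z_i'=z_i+\sum_ja_{ij}(t_{ij}-s_i)\quad(i\in\cC),
\]
and $z_j'=z_j$ for $j\in\cN\setminus\cJ$. Then $z_j'\in U_j$ for all $j\in\cN$. Also $z_i'\in(1-\tau)K_i$ for $i\in\cC$, because $\sum_ja_{ij}\le(1-\tau)w_i$. By~\eqref{eq:pool}, the total change is
\[
e:=\sum_{i\in\cI}(z_i'-z_i)=\sum_{i,j}a_{ij}\big[(s_{ij}-s_i)+(t_{ij}-t_j)\big],
\]
so $|e|\le2\eta\,m(m+1)\bar w=\delta$.

\textit{Step 3: Restoring feasibility.} Since $\tau\sigma W_\cC=\delta$, condition~(i) gives points $r_i\in\tau K_i$, $i\in\cC$, with $\sum_i\hat r_i=-\hat e$. They satisfy $\sum_ir_i^0\le\kappa\delta$. The points $z_i'+r_i\in K_i=U_i$ for $i\in\cC$ and $z_j'$ for $j\in\cN$ are feasible for~\eqref{eq:primal}. Thus $v^*\le v'+\delta+\kappa\delta$. Together with~\eqref{eq:reserve}, this yields $G\le(1+2\kappa+4\kappa^2)\delta\le7\kappa^2\delta$.
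\end{proof}

It remains to show that both conditions are exponentially likely in the reduced problem. Let $p(\eta)$ be the infimum of the $\mu'$-measures of the closed $d_H$-balls of radius $\eta/4$ with center in $\supp\mu'$. The support is compact, so finitely many balls of radius $\eta/8$ with centers in it cover it. Each of them has positive measure, and each ball in the infimum contains one of them. Hence $p(\eta)>0$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. For every $\varepsilon>0$, there are $A,a>0$, depending only on $\mu$ and $\varepsilon$, such that
\[
\Pr[G>\varepsilon]\ \le\ A\,e^{-aW_\cC}.
\]
Explicitly, let $d\ge1$ and $\sigma$ be given by Lemma~\ref{lem:reduction}, and let $\kappa=\Gamma/\sigma$. If $0<\eta\le\sigma^2/(2\Gamma)$ and $p(\eta)W_\cC\ge4d(d+1)$, then
\begin{equation}\label{eq:explicit}
\Pr\big[G>14\,d(d+1)\kappa^2\eta\big]\ \le\ \frac{e^{-p(\eta)W_\cC/8}}{p(\eta)}+2(1+2\kappa)^de^{-8W_\cC/\kappa^2}.
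\end{equation}
\end{theorem}
\begin{proof}
We pass to the reduced problem, identify $\cL$ with $\R^d$, and check the conditions of Theorem~\ref{thm:twins} with $d$ in place of $m$. We may assume $\cN\ne\emptyset$.

For~(i), let $\cJ\in\{\cC,\cI\}$, and let $u$ be a unit vector. The variables $w_ih_{S_i}(u)$ are independent, lie in $[0,w_i\Gamma]$, and have mean at least $4\sigma w_i$. Since $\sum_{i\in\cJ}w_i^2\le W_\cJ$, the inequality of \citet{hoeffding} gives
\[
\Pr\Big[\sum_{i\in\cJ}w_ih_{S_i}(u)<2\sigma W_\cJ\Big]\ \le\ e^{-8W_\cJ/\kappa^2}.
\]
Take a union bound over a $(1/\kappa)$-net of the unit sphere with at most $(1+2\kappa)^d$ points. Each $h_{S_i}$ is $\Gamma$-Lipschitz. So outside the exceptional event, the support function of $\sum_{i\in\cJ}\hat K_i$ is at least $\sigma W_\cJ$ on the whole sphere. Hence the second term in~\eqref{eq:explicit} bounds the probability that~(i) fails.

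For~(ii), write $p=p(\eta)$. Choose a maximal subset of $\supp\mu'$ whose points have pairwise distances greater than $\eta/2$. The balls of radius $\eta/4$ around these points are disjoint, so there are at most $1/p$ of them. The total size of the convex indices with shape in a given ball is a sum of independent variables in $[0,1]$ with mean at least $pW_\cC$. By the Chernoff bound, it is at least $pW_\cC/2\ge2d(d+1)$, except with probability $e^{-pW_\cC/8}$. Almost surely, every $S_j$ lies in the support. It is then within $\eta/2$ of some center, and so within $\eta$ of every shape in that ball. As $\bar w\le1$, the first term in~\eqref{eq:explicit} bounds the probability that~(ii) fails.

This proves~\eqref{eq:explicit}. For the first claim, fix $\eta$ with $14d(d+1)\kappa^2\eta\le\varepsilon$, and take $A$ so large that the bound exceeds one when $p(\eta)W_\cC<4d(d+1)$.
\end{proof}

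With Lemma~\ref{lem:standard}, this proves~\eqref{eq:new}. We also obtain an improvement of~\eqref{eq:old2} that needs no Lipschitz constant.

\begin{corollary}\label{cor:mean}
Fix the distribution of the hulls in the i.i.d.\ model. If $C\to\infty$, $N\ge1$, and $\log N=o(C)$, then $\E[G]=o(N/I)$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:zero} gives $\Pr[G>0]\le mN/I$, and $G\le2\gamma I$ by feasibility. Since $I/N\le C+1$,
\[
\frac IN\,\E[G]\ \le\ m\varepsilon+2\gamma I(C+1)Ae^{-aC}.
\]
The last term tends to zero, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{remark}
If the sizes equal one and $p(\eta)\ge c\eta^k$ for small $\eta$, then~\eqref{eq:explicit} gives $G=O((\log C/C)^{1/k})$ with probability tending to one. If $\mu$ has finite support, then even $\Pr[G>0]\le Ae^{-aW_\cC}$. Indeed, when~(ii) holds with $\eta=0$, Step~2 with $\tau=0$ produces a feasible solution of value $v^{**}$.
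\end{remark}

\begin{remark}
The nonconvex hulls need not be random. Suppose that only the convex shapes are i.i.d., with a law $\mu$ that satisfies the conclusions of Lemma~\ref{lem:reduction} for $\cL=\R^m$. Let an adversary who sees them choose the nonconvex shapes from $\supp\mu$, and let $W_\cI\le\beta W_\cC$. Since $0\in\hat K_j$, the first inclusion in~(i) implies the second with $\sigma/\beta$ in place of $\sigma$. The argument for~(ii) is unchanged. So the exponential bound still holds, with constants that also depend on $\beta$.
\end{remark}

\subsection{Optimality}\label{sec:optimal}

The decay in~\eqref{eq:new} cannot be faster than exponential, and the constants must depend on the distribution.

\begin{proposition}\label{prop:exp}
Consider the i.i.d.\ model with $m=\gamma=1$ and $N\ge1$. There is a distribution with $\Pr[G\ge1/2]\ge2^{-C-1}$ for all $C$ and $N$. For each $I\geq2$, there is a distribution with $\Pr[G\ge1/2]\ge N/(eI)$.
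\end{proposition}
\begin{proof}
Let each index be active with probability $p$, independently. An active index has $f_i(t)=(-t,2t-1)$, with domain $[0,1]$ if it is convex and $\{0,1\}$ otherwise. An inactive index has $f_i=0$ with domain $\{0\}$. If there are $k$ active indices and all are nonconvex, then $v^{**}=-k/2$ and $v^*=-\lfloor k/2\rfloor$. For $p=1/2$, this happens with $k$ odd with probability $2^{-C-1}$. For $p=1/I$, it happens with $k=1$ with probability $(N/I)(1-1/I)^{I-1}\ge N/(eI)$.
\end{proof}

One might still hope for a universal rate, with constants that depend on the distribution. There is none. The next result shows that $\varepsilon$ in~\eqref{eq:new} cannot be replaced by any prescribed null sequence, and that no prescribed rate can replace $o(N/I)$ in Corollary~\ref{cor:mean}.

\begin{proposition}\label{prop:norate}
Let $\varepsilon_I\to0$. There is a distribution in the i.i.d.\ model with $m=4$ such that, for infinitely many $I$ and every choice of $\cN$,
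\[
\Pr[G\ge\varepsilon_I]\ \ge\ \frac{N}{6I}.
\]
\end{proposition}
\begin{proof}
We construct sets in standard form with two equalities. They become an instance of~\eqref{eq:problem} through $f_i(z)=(z^0,z^1,-z^1,z^2,-z^2)$ with domain $U_i$. Let $c_k=4^{-k}$. Choose integers $n_k$ with $n_1$ large, $n_{k+1}\ge n_k^4$, and $\varepsilon_{n_k}\le c_k/2$. Each $K_i$ is the convex hull of the origin and the following points:
\begin{itemize}
\item for a \textit{seller of level $k$}, with probability $n_k^{-1/3}$, the point $(c_k,-1,0)$;
\item for a \textit{triangle of level $k$}, with probability $1/n_k$, the two points $(c_k/2,-1,\pm1)$;
\item for a \textit{trader}, with the remaining probability, one of the points $(-1,\pm1,0)$, with a fair random sign.
\end{itemize}
For $j\in\cN$, let $U_j$ be the set of vertices of $K_j$. The origin is always feasible.

Let $I=n_k$, and let $D$ be the sum of the traders' signs. Consider the event that there is exactly one triangle of level $k$, that no index has a higher level, and that $D$ lies between $1$ and the number of sellers of level $k$. The first condition has probability tending to $1/e$, and the second has probability tending to one. Given the first, $D$ is symmetric and of order $n_k^{1/2}$, with $\Pr[D=0]\to0$, while the number of these sellers is of order $n_k^{2/3}$. The probability of the event thus tends to $1/(2e)>1/6$. By symmetry, the triangle of level $k$ is nonconvex with conditional probability $N/I$. Assume that all of this occurs.

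Let $\ell(z)=z^0+c_kz^1$. Put all traders and $D-1$ sellers of level $k$ at their nonzero endpoints, the triangle of level $k$ at $(c_k/2,-1,0)$, and all other indices at the origin. This is feasible for~\eqref{eq:relaxed}, and each point minimizes $\ell$ on its set. Hence every feasible solution $z$ of~\eqref{eq:primal} satisfies
\[
\sum_iz_i^0-v^{**}=\sum_i\Big(\ell(z_i)-\min_{K_i}\ell\Big).
\]
If the triangle of level $k$ is at the origin, its term is $c_k/2$. Otherwise it has $|z^2|=1$, which must be offset by triangles of lower level. On those, $\min\ell=0$ and $\ell(z)\ge c_k|z^2|$, so their terms add up to at least $c_k$. In both cases $G\ge c_k/2\ge\varepsilon_I$.
\end{proof}

\section{Walrasian Equilibrium}\label{sec:equilibrium}

Consider a market with $m$ commodities, in which agent $i$ has an upper semicontinuous utility $u_i$ with compact domain and $|u_i|\le\gamma$ on that domain. Welfare maximization is the standard form with
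\[
U_i=\{(t,x)\mid -u_i(x)\le t\le\gamma\}.
\]
If the dual optimum is attained, $G$ is the smallest total lost opportunity cost of a balanced allocation and a price, and $G=0$ exactly when a Walrasian equilibrium exists \citep[Propositions~2 and~4]{huebner}. So Theorem~\ref{thm:main} shows that lost opportunity costs vanish in a random market as convex agents enter, however many nonconvex agents there are.

For exact equilibria, \citet[Section~4.5]{huebner} raises the problem of replacing numbers of agents by their volumes. The answer depends on whether the net supply is fixed or random.

\subsection{Fixed Supply}

The natural conjecture is that, for fixed $m$ and hulls that are i.i.d.\ up to scaling, $\Pr[G=0]\to1$ whenever $W_\cN/W_\cI\to0$. This is false.

\begin{proposition}\label{prop:novolume}
Let $m=2$ and $S_i=\{t(-1,a_i)\mid -1\le t\le1\}$, where the $a_i$ are independent and uniform on the unit circle. Let there be $n$ convex agents of size $1$, and one nonconvex agent, with index $0$, of size $w=n^{9/10}$. Let $U_0$ consist of the endpoints of $wS_0$. Then $W_\cN/W_\cI\to0$, but $G\to\infty$ in probability.
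\end{proposition}
\begin{proof}
Substitute $s_i=1-t_i\in[0,2]$, and let $\xi=\sum_{i\ge1}a_i$. Up to an additive constant, the problem is
\[
\min\ ws_0+\sum_{i\ge1}s_i\qquad\text{s.t.}\qquad ws_0a_0+\sum_{i\ge1}s_ia_i=wa_0+\xi ,
\]
with $s_0\in\{0,2\}$ before relaxation. We write $O_P$ for orders in probability, so $|\xi|=O_P(\sqrt n)$.

Let $M=\sum_{i\ge1}a_ia_i^\top$. Since $2M/n$ tends to the identity, $\tau:=|M^{-1}\xi|=O_P(n^{-1/2})$. If $\tau\le1$, then $s_0=1$ and $s_i=\tau+(1-\tau)a_i\cdot M^{-1}\xi\in[0,2\tau]$ are feasible for the relaxation. Its value is therefore at most $w+O_P(\sqrt n)$.

A solution with $s_0=2$ costs at least $2w$. A solution with $s_0=0$ satisfies
\[
\sum_{i\ge1}s_i\,a_i\cdot a_0\ge w-|\xi| .
\]
Let $\theta=w/(2n)$. The number of $a_i$ at an angle less than $\theta$ from $a_0$ is binomial with mean $w/(2\pi)$. With probability tending to one it is at most $w/4$, and these indices then contribute at most $w/2$ to the sum. The other indices thus have $\sum s_i\ge w/2-|\xi|$, and each has $1-a_i\cdot a_0\ge1-\cos\theta$. Hence
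\[
\sum_{i\ge1}s_i\ \ge\ w-|\xi|+(1-\cos\theta)(w/2-|\xi|).
\]
Since $(1-\cos\theta)w/2\sim n^{7/10}/16$, the claim follows.
\end{proof}

The effect is not due to infeasibility. By the estimate for~(i) in the proof of Theorem~\ref{thm:main}, the convex agents can absorb either endpoint with probability tending to one.

\subsection{Random Supply}

Now let the sets $U_i$ be arbitrary and deterministic. Replace the right-hand side $0$ in~\eqref{eq:primal} and~\eqref{eq:relaxed} by a net supply $b\in\R^m$, and define
\[
X=\sum_{i\in\cC}\hat K_i,\qquad Y=\sum_{j\in\cN}\hat U_j,\qquad Z=\{b\mid v^*(b)=v^{**}(b)<\infty\}.
\]
The relaxation is feasible exactly on $X+\co Y$. The dual optimum is attained in the interior of this set. Up to a null set, $Z$ is therefore the set of supplies for which an equilibrium exists. We denote Lebesgue measure on $\R^m$ by $\vol$.

\begin{theorem}\label{thm:volume}
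If $b$ has a Borel density $\rho$, then
\begin{equation}\label{eq:erosion}
\Pr[b\in Z]\ \ge\ \int_X\ \inf_{y\in Y}\rho(x+y)\,dx .
\end{equation}
In particular, if $X+\co Y$ has interior points and $b$ is uniform on it, then
\begin{equation}\label{eq:ratio}
\Pr[b\in Z]\ \ge\ \frac{\vol(X)}{\vol(X+\co Y)} .
\end{equation}
If every $U_j$, $j\in\cN$, is finite, then equality holds in~\eqref{eq:ratio} for Lebesgue-almost every choice of the cost coordinates $z^0$ of their points.
\end{theorem}
\begin{proof}
Let $\phi(x)$ be the least cost at which the convex agents can take the total $x\in X$. This function is convex. The set $X_0$ of interior points of $X$ at which it is differentiable is a Borel set of full measure in $X$. For $x\in X_0$, put $\lambda(x)=-\nabla\phi(x)$ and $\ell_x(z)=z^0+\lambda(x)\cdot\hat z$. Let $P=\sum_{j\in\cN}U_j$. Then $v^*(b)$ and $v^{**}(b)$ are the minima of $\phi(b-\hat q)+q^0$ over $q\in P$ and $q\in\co P$, respectively.

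\textit{Step 1: Finite $P$.} Fix an ordering of $P$. Let $q(x)$ be the first minimizer of $\ell_x$ on $P$, and let $T(x)=x+\hat q(x)$. Whenever $x'\in X$ and $q'\in\co P$ satisfy $x'+\hat q'=T(x)$, we have
\begin{equation}\label{eq:certificate}
\phi(x')+q'^{\,0}=\big[\phi(x')+\lambda(x)\cdot x'\big]+\ell_x(q')-\lambda(x)\cdot T(x).
\end{equation}
The bracket is minimized by $x'=x$, and $\ell_x$ is minimized on $\co P$ by $q(x)$. So $(x,q(x))$ is optimal for the relaxation, and $T(x)\in Z$.

The map $T$ is injective. If $T(x')=T(x)$ with $x'\in X_0$, then $(x',q(x'))$ is optimal as well, so $x'$ minimizes the bracket in~\eqref{eq:certificate}. This forces $\lambda(x')=\lambda(x)$, hence $q(x')=q(x)$ and $x'=x$. Moreover, $T$ is a translation on each of finitely many Borel pieces of $X_0$. It therefore preserves volume, and
\[
\int_Z\rho\ \ge\ \int_{X_0}\rho(T(x))\,dx\ \ge\ \int_X\inf_{y\in Y}\rho(x+y)\,dx .
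\]

\textit{Step 2: General $P$.} Take increasing finite sets $P_n\subseteq P$ with dense union, and define $v_n^*$, $v_n^{**}$, and $Z_n$ accordingly. By Step~1, each $Z_n$ satisfies~\eqref{eq:erosion}. The epigraphs of the $v_n^{**}$ increase. Their union is convex and dense in the epigraph of $v^{**}$, so it contains the interior of that epigraph. Hence $v_n^{**}(b)\to v^{**}(b)$ for every interior point $b$ of $X+\co Y$. If such a point lies in infinitely many $Z_n$, then $v^*(b)\le v_n^*(b)=v_n^{**}(b)$ for these $n$, and so $b\in Z$. The boundary of $X+\co Y$ is null. By Fatou's lemma, $\Pr[b\in Z]\ge\limsup_n\Pr[b\in Z_n]$. This proves~\eqref{eq:erosion}, and~\eqref{eq:ratio} is a special case.

\textit{Step 3: Equality.} Let the sets $U_j$, $j\in\cN$, be finite. For fixed $x\in X_0$, a tie in $\ell_x$ between two points of some $U_j$ confines the costs to a hyperplane. By Fubini's theorem, for almost all costs, $\ell_x$ has a unique minimizer on $P$ for almost all $x$. Let $X_1\subseteq X_0$ be the set of these $x$.

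Let $b\in Z$ lie outside the null set $(X\setminus X_1)+Y$. Then $b=x+\hat q$, where $x\in X_1$ and $q\in P$ is optimal for the relaxation. The first-order condition says that $q$ minimizes $\ell_x$ on $\co P$. Thus $q=q(x)$ and $b=T(x)$. It follows that $\vol(Z)=\vol(X)$.
\end{proof}

In the generic discrete case, the probability of an equilibrium thus depends on the quantities that are bid and not on the prices. Two consequences follow.

\begin{corollary}\label{cor:volume}
\begin{enumerate}[label=(\alph*)]
\item Suppose that each $\hat K_i$ is a translate of $w_iD$ for one convex body $D$, and that $b$ is uniform on $X+\co Y$. Then $\Pr[b\in Z]\ge(W_\cC/W_\cI)^m$.
\item Suppose that $b$ is Gaussian with independent coordinates of variance $s^2$. Let $y_0\in Y$, and let $r$ be the diameter of $Y$. Then
\[
\Pr[b\in Z]\ \ge\ \Pr[b-y_0\in X]-r\sqrt m/s .
\]
\end{enumerate}
\end{corollary}
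\begin{proof}
Part~(a) is immediate from~\eqref{eq:ratio}. For~(b), write $\rho(b)=\psi(|b-b_0|)$ with $\psi$ decreasing. The integrand in~\eqref{eq:erosion} is at least $\psi(|x+y_0-b_0|+r)$. So the integral falls short of $\Pr[b-y_0\in X]$ by at most
\[
\int_0^r\!\!\int_{\R^m}|\psi'(|x|+t)|\,dx\,dt\ \le\ r\int_{\R^m}|\psi'(|x|)|\,dx\ =\ \frac{r\,\E|b-b_0|}{s^2}\ \le\ \frac{r\sqrt m}{s}.
\]
The first inequality follows from polar coordinates.
\end{proof}

\section{Electricity Auction}\label{sec:auction}

In the auction, each convex bid concerns one of $m=24$ hours, whereas a block bid may span several. The hull of such a block need not be close to that of any convex bid, so condition~(ii) of Theorem~\ref{thm:twins} may fail. Theorem~\ref{thm:volume}, however, places no condition on the bids.

The set $X$ is a box whose side $H_h$ is the convex bid volume in hour $h$. Let $B_h$ be the block volume in that hour. Then $\co Y$ lies in a box with sides $B_h$. For a uniform net position, an equilibrium thus exists with probability at least
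\[
\prod_{h=1}^{24}\frac{H_h}{H_h+B_h}.
\]
Now suppose that all blocks are ungrouped, all-or-nothing, and constant over the day, with total hourly volume $B$. Then $\co Y$ is a segment, and for generic block prices the probability is exactly
\[
\Big(1+\sum_{h=1}^{24}\frac B{H_h}\Big)^{-1}.
\]
Both expressions involve volumes only. Real net positions are not uniform, so these formulas describe a mechanism and are not predictions of the observed frequencies.

\section{Conclusion}\label{sec:conclusion}

In the i.i.d.\ model, zero gaps and small gaps have different causes. The sharp guarantee for a zero gap is $\binom Cm/\binom Im$, so it requires convex functions to outnumber nonconvex ones. A small gap requires only that there be many convex functions. It then occurs with exponentially high probability, under no further hypothesis.

Two questions remain open. We have not determined the best exponent $a$ in~\eqref{eq:new} for a given distribution. And for unequal sizes and a fixed supply, we do not know the best lower bound on the probability of a zero gap. Proposition~\ref{prop:novolume} shows that the volume share alone does not provide one.

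\end{document}
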